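\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\term}[1]{\textbf{\textit{#1}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GMSO}{\mathsf{GMSO}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\inv}{{\sim}}
\newcommand{\far}{\mathit{far}}
\newcommand{\step}{\mathit{step}}

\title{Decidability and undecidability of crisp G\"odel modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether a decidable modal logic stays decidable when its frames are kept and its formulas are evaluated in the standard G\"odel algebra. We prove that it does whenever the frames can be interpreted in trees. More precisely, we extend Rabin's theorem to a monadic second-order G\"odel logic, and obtain an \textsc{ExpTime} decision procedure for every tree-definable class of frames and every finite set of definable modalities. This covers the usual frame conditions and answers a question of Rodr\'iguez and Vidal. We then show that decidability is lost in two standard cases beyond trees. The G\"odel modal logic of transitive frames of width at most $n$ is decidable only for $n=1$. Global consequence with nominals, converse and functional relations is undecidable, although any two of these features are harmless. In particular, the description logic $\mathcal{SROIQ}$ is undecidable under G\"odel semantics, contrary to a published claim.
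\end{abstract}

\section{Introduction}

A crisp G\"odel-Kripke model consists of a classical Kripke frame and a valuation in $[0,1]$. The connectives are those of G\"odel logic, and $\Box$ and $\Diamond$ are the infimum and the supremum over successors. Each class of frames thus has a G\"odel modal logic next to its classical one. Building on the work of Caicedo and Rodr\'iguez \cite{CR10,CR15}, Rodr\'iguez and Vidal \cite{RV} axiomatized the logic of all crisp frames and its extensions by the usual frame conditions. They asked whether such extensions are decidable.

The classical arguments do not apply directly, since already the minimal logic lacks the finite model property. Decidability has therefore been established one logic at a time. Metcalfe and Olivetti \cite{MO11} dealt with the mono-modal fragments. Caicedo, Metcalfe, Rodr\'iguez and Rogger \cite{CMRR17} dealt with the minimal logics and crisp $\mathsf{S5}$, and an involutive negation was added to the minimal logics in \cite{BFK25}. The G\"odel versions of $\mathsf{S4}$ are treated in \cite{BDF21,DF23}, and linear temporal logic in \cite{ADFM}. For description logics, Borgwardt and Pe\~naloza \cite{BP15,BP17} gave decision procedures for large sublogics of $\mathcal{SROIQ}$, the logic behind OWL~2, and proposed a tableau algorithm for the whole of it. In contrast, \L ukasiewicz and product modal logics become undecidable very quickly \cite{Vi22}. All this suggests a general principle: G\"odel semantics preserves decidability.

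The main contribution of this paper is to prove this principle for frames that are interpretable in trees, and to refute it in two well-known cases where they are not.

On the positive side, we introduce a monadic second-order G\"odel logic $\GMSO$, whose only restriction is that implications have at most one free variable, an individual one. We show that the trees on which a sentence of $\GMSO$ is satisfiable form an effectively regular set (Theorem~\ref{th:rabin}). So decidability transfers from any class of trees with a decidable monadic theory to the G\"odel logic of any class of frames interpreted in it. For definable classes the resulting modal logics are in \textsc{ExpTime}. This applies to all the frame conditions of \cite{RV}, to conversely well-founded frames and to linear frames (Theorem~\ref{th:classes}).

On the negative side, we show that the G\"odel logic of transitive frames of width two is undecidable, in the basic language and without premises (Theorem~\ref{th:width}). We also show that one nominal, one converse modality and one functional relation make global consequence undecidable (Theorem~\ref{th:hybrid}). The classical counterparts of both logics are decidable. The second result holds for crisp and valued relations, and for finite, witnessed and arbitrary models. Hence the tableau algorithm of \cite{BP17} cannot decide the full logic $\mathcal{SROIQ}$.

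The earlier work closest to our positive result is that of Toru\'nczyk and Zeume \cite{TZ22}. They decide emptiness for tree automata whose registers are compared with suprema and infima taken along regular paths. Such extrema are values of one-player reachability games. We need the values of arbitrary parity games, and we treat them by a different argument. The idea of expressing the solvability of order constraints in monadic logic appears, for local constraints, in \cite{CKL16}. Cutting a G\"odel model at thresholds that avoid its values is a familiar device, see for instance \cite{ADFM}.

Section~\ref{sec:prelim} fixes the notation and recalls the facts about automata that we use. In Section~\ref{sec:gmso} we define $\GMSO$ and reduce it to systems of real-valued registers, and in Section~\ref{sec:rabin} we solve these systems. Section~\ref{sec:classes} applies the result to particular classes of frames. The two undecidability theorems are proved in Section~\ref{sec:undec}, whose reductions do not depend on the previous sections.

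\section{Preliminaries}\label{sec:prelim}

\subsection{G\"odel modal logics}

In the standard G\"odel algebra on $[0,1]$, $\wedge$ and $\vee$ are minimum and maximum, and $a\to b$ is $1$ if $a\le b$ and $b$ otherwise. We put $\neg a=a\to0$, $\sup\emptyset=0$ and $\inf\emptyset=1$. Modal formulas are built from countably many variables with $\bot,\wedge,\vee,\to,\Box,\Diamond$. In our decidability results we also allow the involution $\inv a=1-a$ and rational truth constants. Then $\Delta a=\neg\inv a$ is $1$ if $a=1$ and $0$ otherwise. The reductions proving Theorems~\ref{th:width} and~\ref{th:hybrid} use neither addition.

\begin{definition}
A (crisp) \term{model} is a frame $\langle W,R\rangle$, with $R\subseteq W\times W$, together with values $e(w,p)\in[0,1]$. The connectives are evaluated at each world, and
\[e(w,\Box\varphi)=\inf_{Rwv}e(v,\varphi),\qquad e(w,\Diamond\varphi)=\sup_{Rwv}e(v,\varphi).\]
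A formula is \term{true} at a world if it has value $1$ there. Over a class of frames, $\varphi$ is a \term{local consequence} of $\Gamma$ if it is true at each world of each model where $\Gamma$ is true. It is a \term{global consequence} of $\Gamma$ if it is true throughout each model throughout which $\Gamma$ is true.
\end{definition}

In decision problems $\Gamma$ is finite. Validity is the case $\Gamma=\emptyset$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Pulling a valuation back along a bounded morphism preserves the values of all formulas.
\item Each countable set of worlds of a model lies in a countable induced submodel in which all formulas keep their values.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims follow by induction on formulas. For the second, first close the set under choosing, for each world and each formula $\Box\varphi$ or $\Diamond\varphi$, countably many successors that yield the same infimum or supremum.
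\end{proof}

Two distinct worlds are \term{incomparable} if neither is a successor of the other. A transitive frame has \term{width at most $n$} if no world has $n+1$ pairwise incomparable successors.

\subsection{Trees, automata and games}

Let $\T=\{0,1\}^*$. For a finite alphabet $\Sigma$, a \term{$\Sigma$-tree} is a map $\lambda\colon\T\to\Sigma$, seen as a structure with two successor relations and one predicate for each letter. MSO is classical monadic second-order logic. A sequence of priorities satisfies the \term{parity condition} if the greatest one occurring infinitely often is even. We use the following standard facts; see \cite{GTW02}.
\begin{itemize}
\item[(F1)] MSO and nondeterministic parity tree automata define the same sets of trees, effectively \cite{Ra69}. Emptiness of an automaton of size $s$ with $k$ priorities is decidable in time $s^{O(k)}$.
\item[(F2)] In a parity game with finitely many priorities each position is won by one of the players, and each player has a single positional strategy that wins from all of his or her winning positions \cite{EJ91}.
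\item[(F3)] A nondeterministic B\"uchi word automaton with $s$ states can be turned into a deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities \cite{Pi07}.
\end{itemize}

An \term{interpretation} $I$ is a list of MSO formulas that define, in a tree $\lambda$, a nonempty set of nodes and some relations on it. We write $I(\lambda)$ for the resulting structure. A class of structures is \term{tree-definable} if, up to isomorphism, it is $I(\mathcal T)$ for an MSO-definable class $\mathcal T$ of trees.

Tree-definability is preserved by adding arbitrary unary predicates, by passing to an MSO-definable subclass, and by replacing the relations with MSO-definable ones. The countable rooted trees are tree-definable, by coding $n_1\dots n_k\in\omega^{<\omega}$ as $1^{n_1}0\dots1^{n_k}0$. So are the countable linear orders, because the infix order of $\T$ is isomorphic to $\mathbb Q$.

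\section{The logic $\GMSO$}\label{sec:gmso}

We fix a finite relational signature, which is interpreted classically. Propositional variables become $[0,1]$-valued unary predicates.

\begin{definition}
The formulas of $\GMSO$ are built from classical MSO formulas of the signature, atoms $p(x)$ and rational constants by means of
\begin{itemize}
\item $\wedge$, $\vee$, $\inv$, and the quantifiers $\forall,\exists$ over elements and over (crisp) subsets;
\item implication, provided that $\varphi\to\psi$ has no free set variable and at most one free individual variable.
\end{itemize}
Classical formulas have value $0$ or $1$, and $\forall,\exists$ are infimum and supremum. A sentence is \term{satisfiable} (\term{valid}) in a structure if it has value $1$ under some (every) valuation of the propositional variables.
\end{definition}

Any formula $\mu(x)$ of $\GMSO$ in the variables $p_1,\dots,p_k$ gives a $k$-ary \term{definable modality}, since substituting formulas with one free individual variable for the $p_i$ respects the restriction on implications. For example, $\Box$, $\Diamond$ and \emph{until} are defined by
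\begin{gather*}
\forall y(\neg Rxy\vee p(y)),\qquad\exists y(Rxy\wedge p(y)),\\
\exists y\bigl(x<y\wedge p_2(y)\wedge\forall z(\neg(x<z<y)\vee p_1(z))\bigr).
\end{gather*}
The restriction cannot be dropped, because monadic first-order G\"odel logic is undecidable \cite{BCF07}.

Call a formula \term{positive} if, outside its classical parts, it has no $\to$, no $\inv$ and no constants. For a $[0,1]$-valued map $f$ and $t\in(0,1)$ we write $f_t=\{c: f(c)>t\}$. If $f$ is a valuation, $f_t$ is a classical valuation. An immediate induction gives the following.

\begin{lemma}\label{lem:threshold}
Let a positive formula $\psi$ have value $v$ under $f$ and some assignment of its free variables. Then $\psi$ is classically true under $f_t$ if $t<v$, and false if $t>v$.
\end{lemma}

We will separate the comparisons made by a sentence, which are local, from its quantifiers, which become games.

\begin{definition}
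A \term{register system} over $\Sigma$ consists of:
\begin{itemize}
\item a finite set $Q$ of \term{registers}, including $\bot$ and $\top$;
\item a set $G\subseteq Q$ of \term{game registers}, each with a priority;
\item for $q\in G$ and $a\in\Sigma$, a set $\delta(q,a)$ of \term{options}. An option is a set of \term{moves}, and a move is either an \term{exit} $r\in Q$ or a pair $(d,q')\in\{0,1\}\times G$;
\item for each letter, two sets of \term{allowed} total preorders on $\{\epsilon,0,1\}\times Q$, one for the root and one for the other nodes.
\end{itemize}
\end{definition}

Fix a tree $\lambda$. A \term{cell} is an element of $\T\times Q$, and the \term{window} at $u$ is $N_u=\{u,u0,u1\}\times Q$, which we identify with $\{\epsilon,0,1\}\times Q$. At the node $u$, the exit $r$ \term{leads to} the cell $(u,r)$, and the move $(d,q')$ leads to $(ud,q')$.

Each set $F$ of cells determines a parity game. At $(u,q)\in\T\times G$, Eve picks an option in $\delta(q,\lambda(u))$ and Adam picks a move in it. A player who cannot pick loses. If the move is an exit, the play stops, and Eve wins if and only if it leads to a cell in $F$. Otherwise the play goes on from the cell to which the move leads. Eve wins an infinite play if its registers satisfy the parity condition. Let $\Win(F)\subseteq\T\times G$ be the set of cells from which Eve wins. It is monotone in $F$. We call $F$ \term{correct} if $\Win(F)=F\cap(\T\times G)$.

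\begin{definition}
A \term{solution} on $\lambda$ is a map $f\colon\T\times Q\to[0,1]$ such that:
\begin{itemize}
\item[(S1)] for all $u$, $f(u,\bot)=0$, $f(u,\top)=1$, and the preorder induced by $f$ on $N_u$ is allowed;
\item[(S2)] $f(c)=\sup\{t\in(0,1):c\in\Win(f_t)\}$ for all $c\in\T\times G$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:generic}
The set in (S2) is downward closed in $(0,1)$. So (S2) implies that $f_t$ is correct whenever $t$ is not one of the countably many values of $f$. Conversely, if $f_t$ is correct for a dense set of $t$, then (S2) holds.
\end{remark}

\begin{proposition}\label{prop:system}
From a sentence $\varphi$ of $\GMSO$ over $\Sigma$-trees one can compute a register system that has a solution exactly on the trees in which $\varphi$ is satisfiable.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to positive formulas.} Code $v\in[0,1]$ by the pair $v^+=\max(0,2v-1)$, $v^-=\max(0,1-2v)$. This is a bijection onto the pairs in $[0,1]^2$ with minimum $0$, and $v\le w$ if and only if $v^+\le w^+$ and $w^-\le v^-$. The map $v\mapsto v^+$ preserves suprema and infima, $v\mapsto v^-$ interchanges them, and $\inv$ swaps the two components.

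Take a pair of registers $r_\chi^\pm$ for each propositional variable, constant and implication $\chi$ in $\varphi$. For each implication take two more pairs $a_\chi^\pm,b_\chi^\pm$. Implications that differ only in the names of their individual and set variables share their registers. Using registers as propositional variables, we define positive formulas $\psi^+,\psi^-$ for each subformula $\psi$:
\begin{itemize}
\item $\theta^+=\theta$ and $\theta^-=\neg\theta$ for classical $\theta$, and $p(x)^\pm=r_p^\pm(x)$;
\item for a constant or an implication $\chi$, $\chi^\pm$ is $r_\chi^\pm(x)$ if $x$ is free in $\chi$, and $\exists x\,r_\chi^\pm(x)$ if $\chi$ is closed;
\item $(\inv\psi)^\pm=\psi^\mp$; the map $(\cdot)^+$ commutes with $\wedge,\vee,\forall,\exists$, and $(\cdot)^-$ turns each into its dual.
\end{itemize}
By induction on subformulas, $\varphi$ is satisfiable if and only if the registers can be given values, with $\bot$ and $\top$ holding $0$ and $1$, so that:
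\begin{itemize}
\item[(i)] at each node each pair codes a number, and $r_\chi^\pm$ codes $a\to b$ when $a^\pm_\chi$ and $b^\pm_\chi$ code $a$ and $b$;
\item[(ii)] the registers of each constant hold its code at all nodes;
\item[(iii)] for all nodes $x$, $\top(x)=\varphi^+$, and $a_\chi^\pm(x)=\alpha^\pm(x)$ and $b_\chi^\pm(x)=\beta^\pm(x)$ for each $\chi=\alpha\to\beta$.
\end{itemize}
Condition (i) only concerns the preorders on windows. We weaken (ii) to a condition of the same kind: these registers do not change from a node to its children, and together with $\bot,\top$ they are ordered as their intended values are. An increasing bijection of $[0,1]$ then restores (ii), and preserves (i) and (iii).

\emph{Step 2: the equations in \textup{(iii)}.} Each has the form $r(x)=\psi(x)$ with $\psi$ positive. Let $P$ be the set of registers in $\psi$. By (F1) there is an automaton that reads $\lambda$, a classical valuation $F$ of $P$ and one marked node $x$, and accepts if and only if $\psi(x)$ is true. Its transitions have the form $(q,a,S,b,q_0,q_1)$, where $a\in\Sigma$, $S\subseteq P$ and $b\in\{0,1\}$ is the mark. We let a run use such a transition at $u$ as soon as $\{u\}\times S\subseteq F$. As $\psi$ is monotone in $F$, this does not change what is accepted.

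For each state $q$ add a game register $s_q$ with the priority of $q$. Its options for the letter $a$ are the sets $S\cup\{(0,s_{q_0}),(1,s_{q_1})\}$, for the transitions $(q,a,S,0,q_0,q_1)$. Thus $(u,s_q)\in\Win(F)$ if and only if there is an accepting run from $q$ on the unmarked subtree at $u$. Add also an ordinary register $k_q$. At the root it must hold $1$ if $q$ is initial and $0$ otherwise. Writing $S(u)=\min_{p\in S}p(u)$, we require further that
\begin{align}
k_{q'}(ud)&=\max\ \bigl(k_q(u)\wedge S(u)\wedge s_{q_{1-d}}(u(1-d))\bigr),\label{eq:context}\\
r(u)&=\max\ \bigl(k_q(u)\wedge S(u)\wedge s_{q_0}(u0)\wedge s_{q_1}(u1)\bigr).\label{eq:value}
\end{align}
The first maximum is over the transitions $(q,\lambda(u),S,0,q_0,q_1)$ with $q_d=q'$, and the second over the transitions $(q,\lambda(u),S,1,q_0,q_1)$. Both conditions only concern the preorder on $N_u$.

The values $f$ of the registers in $P$ determine those of the $s_q$ by (S2), and then those of the $k_q$. Let $t\in(0,1)$ differ from all these values. Then $s_q(u)>t$ if and only if there is an accepting run from $q$ on the unmarked subtree of $f_t$ at $u$. By induction on $u$, (\ref{eq:context}) shows that $k_q(u)>t$ if and only if there is a run on the unmarked part of $f_t$ outside that subtree which starts in an initial state, reaches $u$ in state $q$, and is accepting on all branches avoiding $u$. So the right side of (\ref{eq:value}) exceeds $t$ if and only if $\psi(u)$ is true under $f_t$. By Lemma~\ref{lem:threshold} it is the value of $\psi(u)$. Hence (\ref{eq:value}) expresses the equation $r(x)=\psi(x)$.
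\end{proof}

\section{Rabin's theorem for $\GMSO$}\label{sec:rabin}

Fix a register system and a tree $\lambda$. A solution involves infinitely many games, one for each threshold. We will show that it is enough to follow, at each node, one threshold between any two consecutive values of the window.

\begin{definition}
A \term{certificate} assigns the following data to each node $u$.
\begin{itemize}
\item[(C1)] An allowed total preorder $\tau_u$ on $N_u$, in which the $\bot$-cells are least, the $\top$-cells are greatest, and the former are strictly below the latter. The preorders $\tau_u$ and $\tau_{ud}$ agree on $N_u\cap N_{ud}=\{ud\}\times Q$.

A \term{gap} at $u$ is a nonempty proper upward closed subset of $N_u$. The gaps at $u$ are linearly ordered by inclusion.
\item[(C2)] For $d\in\{0,1\}$, a monotone map $m_{u,d}$ from the gaps at $u$ to the gaps at $ud$, such that $g$ and $m_{u,d}(g)$ agree on $\{ud\}\times Q$.
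\item[(C3)] For each gap $g$ at $u$ and $q\in G$, a set $M(u,g,q)$ of moves. If $(u,q)\in g$, it is an option in $\delta(q,\lambda(u))$ and all its moves lead into $g$. Otherwise it meets every option in $\delta(q,\lambda(u))$ and none of its moves leads into $g$.
\end{itemize}
A \term{thread} is an infinite sequence of such triples $(u_i,g_i,q_i)$ in which, for each $i$, there is $d$ with
\[u_{i+1}=u_id,\qquad g_{i+1}=m_{u_i,d}(g_i),\qquad(d,q_{i+1})\in M(u_i,g_i,q_i).\]
By (C2) and (C3), $(u_i,q_i)\in g_i$ holds for all $i$ or for none. In the first case the thread is \term{upper}. We require:
\begin{itemize}
\item[(C4)] The registers of a thread satisfy the parity condition if and only if the thread is upper.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:tocert}
If there is a solution on $\lambda$, then there is a certificate.
\end{proposition}
\begin{proof}
Let $f$ be a solution and $\tau_u$ the preorder it induces on $N_u$. Let $t_0,t_1,\dots$ enumerate a dense subset of $(0,1)$ that avoids the values of $f$, and put $F_n=f_{t_n}$. Each $F_n$ is correct by Remark~\ref{rem:generic}. By (F2), fix positional winning strategies for both players in the game of $F_n$. If $(u,q)\in F_n$, let $M_n(u,q)$ be the option that Eve chooses. Otherwise let it be the set of Adam's replies to the options at $(u,q)$.

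For a gap $g$ at $u$, let $n(u,g)$ be the \emph{least} $n$ with $F_n\cap N_u=g$. It exists by density. With $n=n(u,g)$, put
\[m_{u,d}(g)=F_n\cap N_{ud},\qquad M(u,g,q)=M_n(u,q).\]
The maps $m_{u,d}$ are monotone because the sets $F_n$ form a chain. The rest of (C1)--(C3) is clear from the correctness of the $F_n$.

By construction $n(ud,m_{u,d}(g))\le n(u,g)$. Hence along any thread the index $n(u_i,g_i)$ is eventually equal to some fixed $n$. From then on the thread is a play in the game of $F_n$ that follows the strategy of the winner. The winner is Eve exactly when the thread is upper, so (C4) holds.
\end{proof}

For the converse, fix a certificate. A \term{cut} is a set $F$ of cells whose trace $F\cap N_u$ is a gap for every $u$. We say that $F$ is \term{guided} if $F\cap N_{ud}=m_{u,d}(F\cap N_u)$ for all but finitely many pairs $(u,d)$.

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
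\item Every guided cut is correct.
\item Guided cuts are closed under binary unions and intersections.
\item Every gap is the trace of a guided cut.
\end{enumerate}
\end{lemma}
\begin{proof}
1. From a cell $(u,q)\in F$ let Eve pick $M(u,F\cap N_u,q)$. By (C3) the play stays in $F$, and she wins it if it is finite. An infinite play passes all the exceptional pairs, so a tail of it gives an upper thread, and she wins by (C4). From a cell outside $F$ let Adam pick a move in $M(u,F\cap N_u,q)$. He wins by the dual argument.

2. The gaps at a node form a chain. So they are closed under union and intersection, and the monotone maps $m_{u,d}$ preserve both operations.

3. Let $g$ be a gap at $u$. We first choose gaps at the ancestors of $u$. Given a gap $g'$ at $vd$, take at $v$ the $\tau_v$-upward closure of $g'\cap(\{vd\}\times Q)$. By (C1) it agrees with $g'$ on $\{vd\}\times Q$, and so it is a gap. At every remaining node $vd$, take the image under $m_{v,d}$ of the gap chosen at $v$. The chosen gaps agree wherever windows overlap, so their union is a guided cut with trace $g$.
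\end{proof}

\begin{proposition}\label{prop:fromcert}
If there is a certificate on $\lambda$, then there is a solution.
\end{proposition}
\begin{proof}
We first build a countable chain $\mathcal C$ of guided cuts such that every gap is the trace of a member of $\mathcal C$. Go through the pairs $(u,g)$ one by one, keeping a finite chain. Suppose that no member has trace $g$ on $N_u$, and take a guided cut $F$ with this trace. Let $F^-$ be the largest member with a smaller trace and $F^+$ the smallest member with a larger trace. Add
\[(F\cup F^-)\cap F^+,\]
leaving out $F^-$ or $F^+$ if it does not exist. This cut is guided by Lemma~\ref{lem:cuts}, has trace $g$, and is comparable with all previous members.

Give the members of $\mathcal C$ positive weights $w(F)$ with sum $1$, and put
\[f(c)=\sum\{w(F):c\in F\in\mathcal C\}.\]
The $\bot$-cells get $0$ and the $\top$-cells get $1$. If $c\le c'$ in $\tau_u$, every cut containing $c$ contains $c'$. If $c<c'$, some member of $\mathcal C$ contains $c'$ and not $c$. So $f$ induces $\tau_u$ on $N_u$, and (S1) holds.

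For $F\in\mathcal C$ let $a_F$ be the total weight of the members that properly contain $F$. Then $f(c)\ge a_F+w(F)$ if $c\in F$, and $f(c)\le a_F$ otherwise. Thus $f_t=F$ for all $t$ in the interval $(a_F,a_F+w(F))$. These intervals are pairwise disjoint and have total length $1$, so their union is dense in $[0,1]$. Lemma~\ref{lem:cuts} and Remark~\ref{rem:generic} now give (S2).
\end{proof}

\begin{proposition}\label{prop:automaton}
The trees on which a system with $n$ registers has a solution are recognized by a parity tree automaton with $2^{n^{O(1)}}$ states and $n^{O(1)}$ priorities. It can be built in time $2^{n^{O(1)}}$ times a polynomial in the size of the system.
\end{proposition}
\begin{proof}
By the two previous propositions it suffices to guess and check a certificate. The data at one node take polynomially many bits, and (C1)--(C3) relate only a node and its children.

We may assume that the priorities are at most $2n$. Reading a branch, a B\"uchi word automaton can guess a thread that violates (C4). It stores the current gap and register, and a guess for the greatest priority that recurs, so it needs polynomially many states. Determinize it by (F3), complement it, and run the result along all branches.
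\end{proof}

Together with Proposition~\ref{prop:system} and (F1), this proves our main positive result.

\begin{theorem}[Rabin's theorem for G\"odel logic]\label{th:rabin}
From a sentence $\varphi$ of $\GMSO$ one can compute a classical MSO sentence $\varphi^*$ such that, for every tree $\lambda$,
\[\varphi\text{ is satisfiable in }\lambda\quad\text{if and only if}\quad\lambda\models\varphi^*.\]
\end{theorem}

\begin{corollary}[Transfer of decidability]\label{cor:transfer}
Let $\mathcal T$ be any class of trees with a decidable MSO theory, and $I$ an interpretation. Then satisfiability and validity of $\GMSO$ sentences over $I(\mathcal T)$ are decidable.
\end{corollary}
\begin{proof}
Replace the relation symbols by their definitions. Relativize the quantifiers to the domain $\theta$ of $I$, in the forms $\exists x(\theta(x)\wedge\psi)$ and $\forall x(\neg\theta(x)\vee\psi)$, and likewise for sets. No implication gains a free variable, so Theorem~\ref{th:rabin} applies. Finally, $\varphi$ is valid if and only if $\inv\Delta\varphi$ is not satisfiable.
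\end{proof}

The translation is non-elementary in general, as it must be. For modal formulas it is much cheaper.

\begin{corollary}\label{cor:exptime}
Fix a tree-definable class of frames and a finite set of definable modalities. Local and global consequence in the resulting G\"odel modal logic, with involution and rational constants, are in \textsc{ExpTime}.
\end{corollary}
\begin{proof}
Translate modal formulas into $\GMSO$, writing $\top\to\psi$ in place of each subformula $\psi$. Let $\gamma$ be the conjunction of the premises. Local and global consequence fail if and only if, respectively,
\[\exists x(\Delta\gamma(x)\wedge\inv\Delta\varphi(x))\qquad\text{and}\qquad\forall x\,\gamma(x)\wedge\exists x\,\inv\Delta\varphi(x)\]
are satisfiable in the class. Up to renaming, these sentences have linearly many implications, and the positive formulas in the proof of Proposition~\ref{prop:system} come from a fixed finite list. So the system has linearly many registers, and can be written down in exponential time. In Proposition~\ref{prop:automaton}, guess also a run of a fixed automaton for the class of trees, and let the B\"uchi automaton look for rejecting branches of this run as well. Then test emptiness by (F1).
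\end{proof}

\section{Some decidable classes of frames}\label{sec:classes}

A class of frames need not be tree-definable for Corollary~\ref{cor:exptime} to apply. It suffices that every countermodel can be replaced by one in a tree-definable subclass. By Lemma~\ref{lem:basic}, the classical unravelling constructions serve this purpose. The first item below answers the decidability question of \cite{RV}.

\begin{theorem}\label{th:classes}
Local and global consequence are in \textsc{ExpTime} over each of the following classes:
\begin{enumerate}
\item the frames satisfying any given combination of reflexivity, seriality, symmetry, transitivity and euclideanity;
\item the strict partial orders, and the partial orders, without infinite ascending chains;
\item the transitive frames, and the preorders, of width at most $1$;
\item the linear orders, and the well-orders, in the language with \emph{until} and \emph{since}.
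\end{enumerate}
\end{theorem}
\begin{proof}
In the first three cases Lemma~\ref{lem:basic} lets us assume that a countermodel is countable and generated by a world $r$. Seriality survives because $\Diamond\top$ keeps its value.

1. Suppose first that euclideanity is not required. Take the tree of finite paths from $r$, and close its edge relation under those of reflexivity, symmetry and transitivity that are required. Sending a path to its last world is a bounded morphism. These closures are MSO-definable in the tree, and seriality is an MSO condition.

In a euclidean frame generated by $r$, let $C$ be the set of worlds that have a predecessor. Then $W=C\cup\{r\}$ and $R=(C\times C)\cup(\{r\}\times A)$ for some $A\subseteq C$. Frames of this form are described by unary predicates on a countable set. So those satisfying the required conditions form a tree-definable class.

2. Unravel the strict order. The resulting tree has no infinite branch, which is an MSO condition. Take its transitive, or reflexive and transitive, closure.

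3. The frame is a linearly ordered set of clusters. Refine it to a linear order in which each cluster has type at most $\omega$. Mark the first world of each cluster, and mark the reflexive worlds. Then $R$ is definable from the order and the marks, and the required frame conditions are first-order.

4. The proof of Lemma~\ref{lem:basic}(2), applied to the subformulas of the first-order translation, gives a countable suborder. The countable linear orders and the countable well-orders are tree-definable.
\end{proof}

The bound cannot be improved in general, since the premises $p\vee\neg p$ embed classical global consequence, which is \textsc{ExpTime}-hard over all frames.

Let us now consider languages with several relations $R$, each with its modalities $\Box_R,\Diamond_R$, and three features from hybrid and description logics. A \term{nominal} is a variable with value $1$ at exactly one world and $0$ elsewhere. The \term{converse} modalities are those of the relations $R^{-1}$. A relation symbol declared \term{functional} must be interpreted by a partial function.

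\begin{proposition}\label{prop:two}
Global consequence is decidable in the presence of any two of these three features.
\end{proposition}
\begin{proof}
Take a countable countermodel, with the conclusion failing at $r$. A \emph{step} follows a specified relation forwards or, if converse is present, backwards. The new worlds are the finite walks that start at $r$ or at a named world, and visit no named world afterwards. Each walk is joined to its one-step extensions, in the direction of the step. A step from the end of a walk to a named world $v$ is represented by an edge between that walk and the trivial walk $v$. If converse and functionality are both present, so that there are no nominals, we forbid a forward step along a functional relation directly after a backward step along it.

In each case, sending a walk to its end is a bounded morphism for the modalities of the language. Named worlds have one preimage, and functional relations remain functional. The new frame is a countable forest with labelled edges, plus edges incident with finitely many roots, which can be recorded by unary predicates. Such frames form a tree-definable class, effectively in the input, and the proof of Corollary~\ref{cor:transfer} applies.
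\end{proof}

\section{Non-preservation of decidability}\label{sec:undec}

Both reductions in this section use truth values as names for worlds. We write
\[\varphi\prec\psi\ :=\ (\psi\to\varphi)\to\varphi.\]
The value of $a\prec b$ is $1$ if $a<b$, and $a$ otherwise.

\subsection{Frames of width two}

The classical logics of the transitive frames, and of the preorders, of width at most $n$ are finitely axiomatizable and have the finite model property \cite{Fi85}. Thus they are decidable. We will see that their G\"odel versions can describe a grid.

A \term{domino system} consists of a finite set $D$, relations $H,V\subseteq D\times D$ and a tile $d_0\in D$. A \term{tiling} is a map from $\mathbb N\times\mathbb N$ to $D$ with $d_0$ at the origin, horizontal neighbours in $H$ and vertical neighbours in $V$. A \term{helix} is a sequence $d_0,d_1,\dots$ of tiles, together with a positive multiple $m$ of $3$, such that $(d_i,d_{i+1})\in H$ and $(d_i,d_{i+m})\in V$ for all $i$.

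\begin{lemma}\label{lem:domino}
No decidable set contains all domino systems with a helix and no domino system without a tiling.
\end{lemma}
\begin{proof}
Consider deterministic Turing machines started on a blank one-way infinite tape, which they never leave. Those that halt and those that run forever in bounded space are recursively inseparable. Given a machine, take as letters its tape symbols, the pairs of a state and a symbol, and a separator $\#$. Let $\nu(a,b,c)$ be the next content of a cell that holds $b$ between $a$ and $c$. We put $\nu(a,\#,c)=\#$, and leave $\nu$ undefined if $b$ carries a halting state or a head that moves onto $\#$.

The tiles are the tuples $(a,b,c,\varepsilon)$ with $\nu(a,b,c)$ defined and $\varepsilon\in\{0,1\}$. An upper neighbour of such a tile must have middle letter $\nu(a,b,c)$. A right neighbour must have the form $(b,c,c',\varepsilon')$; if moreover $\varepsilon=1$ and $c\ne\#$, then $\varepsilon'=1$ and $c'$ is blank or $\#$. The tile $d_0$ is $(\mathrm{blank},\#,(q_0,\mathrm{blank}),1)$, with $q_0$ the initial state.

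In a tiling, the columns between the first $\#$ and the next one, if there is one, display the run of the machine. So the machine does not halt. If the machine runs forever in bounded space, write its configurations $C_i$ with a common length $m-1$, where $3$ divides $m$. The word $\#C_0\#C_1\dots$, with $\varepsilon=1$ at the first $m$ positions, gives a helix.
\end{proof}

Fix a domino system. Put $\Diamond^+\varphi=\varphi\vee\Diamond\varphi$ and $\Box^+\varphi=\varphi\wedge\Box\varphi$. We use a variable $p$, and one variable for each \term{colour} $(\rho,j,d)\in\mathbb Z_2\times\mathbb Z_3\times D$. We call $\rho$ the \term{side} and $(\rho,j)$ the \term{class} of the colour. For a set $X$ of colours let
\[\langle X\rangle\varphi=\Diamond^+\bigl(\textstyle\bigvee X\wedge\varphi\bigr).\]
We write $\langle\rho\rangle$ and $\langle\rho,j\rangle$ when $X$ consists of all colours of that side or class. For a colour $c=(\rho,j,d)$ define
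\begin{gather*}
h_i=\langle\rho,j+i\rangle p,\qquad u_i=\langle\rho+1,j+i\rangle p,\qquad\far=\langle\rho+1\rangle\langle\rho\rangle\langle\rho+1\rangle p,\\
B_H=\{(\rho,j+1,d'):(d,d')\notin H\},\qquad B_V=\{(\rho+1,j,d'):(d,d')\notin V\},
\end{gather*}
and let $\alpha_c$ be the conjunction of
\begin{itemize}
\item[(W1)] $\far\prec u_2,\quad u_2\prec u_1,\quad u_1\prec u_0,\quad u_0\prec h_2,\quad h_2\prec h_1$;
\item[(W2)] $u_2\to\langle\rho,j+2\rangle u_2$;
\item[(W3)] $\langle B_H\rangle p\to h_2,\quad\langle B_V\rangle p\to u_1$.
\end{itemize}
Finally, with $c_0=(0,0,d_0)$, let
\[\gamma=(\Diamond p\to p)\wedge\bigvee_c\Bigl(c\wedge\alpha_c\wedge\bigwedge_{c'\ne c}\neg c'\Bigr),\qquad\chi=(c_0\wedge\Box^+\gamma)\to p.\]

\begin{lemma}\label{lem:helix}
If there is a helix, then $\chi$ is refuted on a partial order that is the union of two chains.
\end{lemma}
\begin{proof}
On $\mathbb Z_2\times\mathbb N$ let $(\rho,i)\le(\rho',i')$ if either $\rho=\rho'$ and $i\le i'$, or $i+m\le i'$. At $(\rho,i)$ give the colour $(\rho,i\bmod3,d_i)$ the value $1$, the other colours $0$, and $p$ the value $v_i=1/(i+2)$. At this world, for $l=0,1,2$,
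\[h_l=v_{i+l},\qquad u_l=v_{i+m+l},\qquad\far=v_{i+3m}.\]
So (W1) is true, and $(\rho,i+2)$ witnesses (W2). A world above $(\rho,i)$ with colour in $B_H$ has index at least $i+4$, and one with colour in $B_V$ has index at least $i+m+3$. So (W3) is true. Therefore $\gamma$ is true everywhere, and $\chi$ has value $1/2$ at $(0,0)$.
\end{proof}

\begin{proposition}\label{prop:grid}
Let $\le$ be the reflexive closure of the relation of a transitive model. Suppose that $\chi$ is not true at $x_0$, and that no three worlds above $x_0$ are pairwise incomparable. Then there is a tiling.
\end{proposition}
\begin{proof}
We consider only worlds $x\ge x_0$, and write $\varphi(x)$ for $e(x,\varphi)$. Put $t=p(x_0)$. Then $c_0(x_0)>t$, and $\gamma(x)>t$ for all $x$. The first conjunct of $\gamma$, used first at $x_0$ and then at $x$, shows that
\[x\le y\quad\text{implies}\quad p(y)\le p(x)\le t.\]
By the second conjunct, at each world exactly one colour $c$ has nonzero value, and both $c$ and $\alpha_c$ have value above $t$. We call $c$ the colour of the world.

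If $\varphi$ is bounded by $t$, then $(\langle X\rangle\varphi)(x)$ is the supremum of $\varphi$ over the worlds above $x$ with colour in $X$. In particular, all values compared in $\alpha_c$ are at most $t$. Hence (W1)--(W3) hold when $\prec$ is read as $<$ and $\to$ as $\le$. From now on $h_i(x)$, $u_i(x)$ and $\far(x)$ refer to the colour of $x$ itself. By (W1),
\begin{equation}\label{eq:star}
\text{if $w\le y$ and $w,y$ are on different sides, then $p(y)\le u_0(w)$.}
\end{equation}

For $x$ of class $(\rho,j)$ define
\begin{align*}
x\to_Hz&\quad\text{if $x\le z$, $z$ has class $(\rho,j+1)$ and $p(z)>h_2(x)$,}\\
x\to_Vy&\quad\text{if $x\le y$, $y$ has class $(\rho+1,j)$ and $p(y)>u_1(x)$.}
\end{align*}
Both relations are serial by (W1). By (W3) the tiles of related worlds are in $H$ and in $V$, respectively. We claim that
\begin{equation}\label{eq:square}
x\to_Hz,\quad x\to_Vy,\quad z\to_Vy'\qquad\text{imply}\qquad y\to_Hy'.
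\end{equation}

Let $Z$ be the set of worlds above $x$ of class $(\rho,j+2)$, and let $w\in Z$. We have $u_0(z)\le u_1(x)<p(y)$ and $u_0(w)\le u_2(x)<p(y)$. So by (\ref{eq:star}) $y$ is above neither $z$ nor $w$. It is not below $z$, since $p(y)\le u_0(x)<h_2(x)<p(z)$. As $y,z,w$ are not pairwise incomparable, one of two cases holds.
\begin{itemize}
\item $y\le w$. Then $u_0(w)\le\far(x)$.
\item $z$ and $w$ are comparable. Since $p(w)\le h_2(x)<p(z)$, we have $z\le w$, and so $u_0(w)\le u_1(z)$.
\end{itemize}
Now (W2) says that $u_2(x)\le\sup_{w\in Z}u_0(w)$, and $\far(x)<u_2(x)$ by (W1). It follows that $u_2(x)\le u_1(z)$. Therefore
\[p(y')>u_1(z)\ge u_2(x)\ge h_2(y).\]

It remains to see that $y\le y'$. As $h_2(x)>u_0(x)$, there is $w\in Z$ with $p(w)>u_0(x)$. Both $p(y)$ and $p(y')$ lie in the interval $(u_2(x),u_0(x)]$. So neither $y$ nor $y'$ is below $w$, and by (\ref{eq:star}) neither is above $w$. Hence $y$ and $y'$ are comparable. Since $p(y')\le u_1(x)<p(y)$, we get $y\le y'$. This proves (\ref{eq:square}).

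Choose $x_0=x_{0,0}\to_Hx_{1,0}\to_H\cdots$, and then choose $x_{i,r}\to_Vx_{i,r+1}$ for all $i$ and $r$. By (\ref{eq:square}) and induction on $r$, $x_{i,r}\to_Hx_{i+1,r}$. The tiles of these worlds form a tiling.
\end{proof}

\begin{theorem}[Width dichotomy]\label{th:width}
Let $n\ge1$. Validity over the transitive frames of width at most $n$ is decidable if and only if $n=1$. The same holds for preorders. For $n\ge2$, validity is undecidable over every class of transitive frames of width at most $n$ that contains the partial orders of width at most $n$.
\end{theorem}
\begin{proof}
The case $n=1$ is in Theorem~\ref{th:classes}. For $n\ge2$ take new variables $s_0,\dots,s_{n-2}$ and put
\[\eta_i=\neg\neg s_i\wedge\neg\Diamond^+\bigvee_{l\ne i}s_l,\qquad\chi_n=\bigwedge_{i=1}^{n-2}\Diamond\eta_i\to\Box(\Box^+\eta_0\to\chi).\]
The $\eta_i$ take only the values $0$ and $1$, and worlds satisfying different $\eta_i$ are incomparable.

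Suppose that $\chi_n$ is not true at a world $r$ of a frame in the class. Then $r$ has successors satisfying $\eta_1,\dots,\eta_{n-2}$, and a successor $x_0$ where $\Box^+\eta_0$ is true and $\chi$ is not. By the bound on the width, no three worlds above $x_0$ are pairwise incomparable. So there is a tiling by Proposition~\ref{prop:grid}.

If there is a helix, take the model of Lemma~\ref{lem:helix} and make $s_0$ true throughout it. Add one isolated world for each other $s_i$, where that variable is true, and a root below everything. Let the $s_i$ be $0$ elsewhere. This refutes $\chi_n$ on a partial order of width at most $n$. Lemma~\ref{lem:domino} concludes the proof.
\end{proof}

\subsection{Nominals, converse and functionality}

We now combine the three features of Proposition~\ref{prop:two}. Classically this gives the decidable description logic $\mathcal{ALCOIF}$ \cite{To00}. It is known that adding key constraints on data values can make a description logic undecidable \cite{LAHS05}. We will show that here a key constraint can be derived.

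To cover fuzzy description logics, we also admit \term{valued models}. Their relations take values in $[0,1]$, and
\[e(x,\Box_R\varphi)=\inf_y(R(x,y)\to e(y,\varphi)),\qquad e(x,\Diamond_R\varphi)=\sup_y(R(x,y)\wedge e(y,\varphi)).\]
Such a relation is functional if each $x$ has at most one $y$ with $R(x,y)>0$. We abbreviate
\[R[\theta;\,p_1{:}q_1,\dots,p_n{:}q_n]\ :=\ \Diamond_R\top\wedge\Box_R\theta\wedge\bigwedge_i\bigl((p_i\to\Box_Rq_i)\wedge(\Diamond_Rq_i\to p_i)\bigr).\]

\begin{remark}\label{rem:copy}
Let $t<1$, let $\theta$ take only the values $0$ and $1$, and let this formula be true at $x$. Then there is $y$ with $R(x,y)>t$. It satisfies $\theta$, and $p_i(x)\wedge R(x,y)=q_i(y)\wedge R(x,y)$. Thus $p_i(x)=q_i(y)$ as soon as one of the two is at most $t$. We call $y$ an \term{$R$-witness} of $x$.
\end{remark}

Let $\mathcal M$ be a deterministic two-counter machine, started in state $q_0$ with empty counters, and with halting states $q_{\rm acc}$ and $q_{\rm rej}$. The accepting and the rejecting machines are recursively inseparable.

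We use one nominal $o$ and relations $S,L,Z,C$. Only $S$ is functional, and only $S$ is used with its converse. The run is written on an $S$-chain of worlds satisfying $k$. Each has a \term{key} $a$, and stores the next and the previous key in $a^+$ and $a^-$. The counters $c_1,c_2$ hold the $m$-th key to represent the number $m$. Worlds satisfying $z$ scan the chain from its beginning, with the key being read in $r$ and the following one in $r^+$. For a state $q'$ and $i\in\{1,2\}$ put
\[\step_i(q')=(a^+\to a)\wedge(a^+\prec a)\wedge S[k\wedge q';\ a^+{:}a,\ a{:}a^-,\ d{:}c_i,\ c_{3-i}{:}c_{3-i}].\]
The set $\Gamma_{\mathcal M}$ consists of the following formulas.
\begin{itemize}
\item[(H0)] $\neg q_{\rm rej}$, and $s\vee\neg s$ for $s=k$, $s=z$ and each state $s$.
\item[(H1)] $o\to k\wedge q_0\wedge(c_1\leftrightarrow a)\wedge(c_2\leftrightarrow a)$.
\item[(H2)] $k\to L[o;\,r{:}a]\wedge\bigl(o\vee((a\prec r)\wedge z\wedge S^{-1}[k;\,a^-{:}a])\bigr)$.
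\item[(H3)] $z\to L[k;\,r{:}a,\ r^+{:}a^+]\wedge(\mathit{stop}\vee\mathit{go})$, where
\[\mathit{stop}=(r^+\leftrightarrow a)\wedge(r\leftrightarrow a^-),\qquad\mathit{go}=(a\prec r^+)\wedge Z[z;\,a{:}a,\ a^-{:}a^-,\ r^+{:}r].\]
\item[(H4)] If $q$ increments counter $i$ and goes to $q'$:
\[k\wedge q\to C[k;\,c_i{:}a,\ d{:}a^+]\wedge\step_i(q').\]
\item[(H5)] If $q$ goes to $q'$ when counter $i$ is zero, and otherwise decrements it and goes to $q''$:
\[k\wedge q\to\bigl(C[o;\,c_i{:}a,\ d{:}a]\wedge\step_i(q')\bigr)\vee\bigl(C[k\wedge\neg o;\,c_i{:}a,\ d{:}a^-]\wedge\step_i(q'')\bigr).\]
\end{itemize}

Consider a valued model of $\Gamma_{\mathcal M}$ in which $o\to a$ is not true everywhere. Then the world $x_0$ named by $o$ has a key $t<1$, and we use Remark~\ref{rem:copy} with this $t$. A \term{list} is a sequence $x_0,\dots,x_n$ of worlds satisfying $k$, with keys $t=v_0>\dots>v_n$, such that for all $i<n$
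\[S(x_i,x_{i+1})>0,\qquad a^+(x_i)=v_{i+1},\qquad a^-(x_{i+1})=v_i.\]

\begin{lemma}\label{lem:key}
Let $x_0,\dots,x_n$ be a list and $j\le n$. Then $x_j$ is the only world that satisfies $k$ and has key $v_j$.
\end{lemma}
\begin{proof}
We use induction on $j$. Let $y$ be such a world. By (H2), $r(y)=v_0$. If $j=0$, then $a\prec r$ is not true at $y$, so $y$ satisfies $o$.

Let $j>0$. Then $y\ne x_0$, so $y$ satisfies $z$ and has an $S^{-1}$-witness $y'$ satisfying $k$. Starting with $y_0=y$, we find for each $i<j$ a world $y_i$ that satisfies $z$ and has $a(y_i)=v_j$ and $r(y_i)=v_i$. Given $y_i$, its $L$-witness in (H3) satisfies $k$ and has key $v_i$. By the induction hypothesis it is $x_i$, and so $r^+(y_i)=v_{i+1}$. If $i+1<j$, then $\mathit{stop}$ is not true at $y_i$, and we let $y_{i+1}$ be the $Z$-witness given by $\mathit{go}$.

At $y_{j-1}$ we have $r^+=a=v_j$, so $\mathit{go}$ is not true, and $\mathit{stop}$ gives $a^-(y_{j-1})=v_{j-1}$. This value is at most $t$, so it passes back along the $Z$-edges to $a^-(y)$, and from there to $a(y')$. By the induction hypothesis $y'=x_{j-1}$. Since $S$ is functional, $y=x_j$.
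\end{proof}

\begin{theorem}\label{th:hybrid}
Global consequence with one nominal, one functional relation and its converse is undecidable over every class of valued models that contains the finite crisp ones. Hence, over crisp frames, global consequence is decidable if and only if at least one of nominals, converse and functionality is absent.
\end{theorem}
\begin{proof}
Suppose that $\mathcal M$ rejects at time $\ell$. We show that $o\to a$ follows from $\Gamma_{\mathcal M}$ over all valued models. Otherwise take a countermodel. By induction on $n\le\ell$ we find a list $x_0,\dots,x_n$ such that $x_n$ satisfies the state of $\mathcal M$ at time $n$, and $c_i(x_n)=v_{m_i}$, where $m_1,m_2\le n$ are the counters at that time.

For $n=0$ use (H1). For the inductive step, (H4) or (H5) makes some $\step_i$ formula true at $x_n$, together with the $C$-formula that accompanies it. The $S$-witness $x_{n+1}$ extends the list. The $C$-witness satisfies $k$ and has key $v_{m_i}$, so it is $x_{m_i}$ by Lemma~\ref{lem:key}. Thus:
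\begin{itemize}
\item in (H4), $d(x_n)=v_{m_i+1}$;
\item in the first disjunct of (H5), $m_i=0$ and $d(x_n)=v_0$;
\item in the second disjunct of (H5), $m_i>0$ and $d(x_n)=v_{m_i-1}$.
\end{itemize}
In each case $x_{n+1}$ carries the next configuration. So $x_\ell$ satisfies $q_{\rm rej}$, contradicting (H0).

Suppose now that $\mathcal M$ accepts at time $\ell$. We build a finite crisp countermodel. Put $v_i=1/(i+2)$. The worlds are $x_0,\dots,x_\ell$ and $y_{j,i}$ for $0\le i<j\le\ell$, where $y_{j,0}$ is identified with $x_j$. The nominal names $x_0$.
\begin{itemize}
\item At $x_n$, $k$ and the state at time $n$ are true. We set $a=v_n$, $a^+=v_{n+1}$, $r=v_0$, and $a^-=v_{n-1}$ if $n>0$. The variables $c_1,c_2$ represent the counters at time $n$.
\item For $n<\ell$, let the instruction at time $n$ take its counter from $m$ to $m'$. Then $d(x_n)=v_{m'}$, and $x_n$ has an $S$-edge to $x_{n+1}$ and a $C$-edge to $x_m$.
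\item At $y_{j,i}$, $z$ is true, $a=v_j$, $a^-=v_{j-1}$, $r=v_i$ and $r^+=v_{i+1}$. There is an $L$-edge to $x_i$, and a $Z$-edge to $y_{j,i+1}$ if $i+1<j$.
\end{itemize}
There is also an $L$-loop at $x_0$. All remaining values are $0$. The relations $S,S^{-1},L,Z,C$ are partial functions, and (H0)--(H5) are true everywhere by inspection. The formula $o\to a$ has value $1/2$ at $x_0$.

A decision procedure would therefore separate the rejecting machines from the accepting ones. The last claim follows with Proposition~\ref{prop:two}.
\end{proof}

\begin{corollary}
Under infinitely valued G\"odel semantics with involutive negation, ontology consistency is undecidable for $\mathcal{ALCOIF}$, and hence for $\mathcal{SHOIQ}$ and $\mathcal{SROIQ}$. This holds for arbitrary, for witnessed and for finite models.
\end{corollary}
\begin{proof}
Read $\Box_R$ and $\Diamond_R$ as $\forall R$ and $\exists R$. Take the inclusions $\top\sqsubseteq\gamma$ for $\gamma\in\Gamma_{\mathcal M}$ and $\top\sqsubseteq{\le}1\,S$, all to degree $1$, and $\{o\}\sqsubseteq\inv a$ to degree $1/2$. The last one says that the key of $x_0$ is at most $1/2$. By the previous proof, this ontology has no model if $\mathcal M$ rejects. If $\mathcal M$ accepts, it has a finite model, which is witnessed.
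\end{proof}

This corollary excludes a decision procedure for the full logic considered in \cite{BP17}. We do not locate the step at which the tableau argument given there fails. The results of \cite{BP15,BP17} for sublogics that lack one of the three features are not affected.

\section{Conclusions}

We have seen that G\"odel semantics preserves the decidability that comes from Rabin's theorem. This holds for all definable modalities, and for tree-definable classes it costs no more than exponential time. Decidability that comes from the finite model property, or from counting arguments, can be lost. In both of our examples the reason is that truth values give names to unboundedly many worlds, while the frame conditions force different paths to meet.

The following questions remain open.
\begin{enumerate}
\item Which transitive subframe logics have a decidable G\"odel version? Theorems~\ref{th:classes} and~\ref{th:width} give examples on both sides.
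\item Are the G\"odel logics of transitive frames of bounded width finitely axiomatizable over the system of \cite{RV}?
\item Does Theorem~\ref{th:rabin} extend to formulas $\forall y(\alpha(x,y)\to\varphi(y))$ with $\alpha$ positive? This would give a transfer theorem for valued accessibility relations.
\end{enumerate}

\end{document}
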